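\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title[Retracts of classifying spaces]
{The retracts of $p$-completed classifying spaces}
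\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every retract of the $p$-completed classifying space of a
finite group is the $p$-completed classifying space of a quotient group,
and that classifying spaces of $p$-local compact groups are closed under
retracts. We also determine the finite simple groups $G$ for which every
self-map of $BG\pc$ is null-homotopic or an equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A space $X$ is a \emph{retract} of a space $Y$ if there are maps
$s:X\to Y$ and $r:Y\to X$ with $rs\simeq\id_X$. It is a basic question
about classifying spaces whether their retracts are again classifying
spaces. Ishiguro and Notbohm \cite{IN94} answered it affirmatively for
compact connected Lie groups. If such a group $G$ is simple and $p$ is a
prime, then Ishiguro showed that the $p$-completion $BG\pc$ has no
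nontrivial retracts. If moreover $p$ divides the order of the Weyl group,
then every self-map of $BG\pc$ is null-homotopic or an equivalence. See
\cite{Ish07} for these results and M{\o}ller's contribution to them, and
\cite{JMO92} for the classification of self-maps.

Maximal tori and rational cohomology, on which this theory rests, give no
information about a finite group $G$. Of course a retract of $BG$ is
aspherical, and comes from a retract of $G$. However, $BG\pc$ usually has
infinitely many nonzero homotopy groups, and its self-maps need not come
from endomorphisms of $G$. Its \emph{stable} retracts were determined by
Benson--Feshbach \cite{BF92} and Martino--Priddy \cite{MP92}, and they are
plentiful. For instance, the classifying space of any saturated fusion
system over a finite $p$-group $S$, even an exotic one, is a stable retract
of $BS$ \cite{Rag06}. As far as we know, the unstable question has
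remained open for finite groups, and hence also for arbitrary compact Lie
groups and for fusion systems.

We answer it here in all these cases. The natural setting is that of
$p$-local compact groups \cite{BLO07}. Their classifying spaces include
$BG\pc$ for every compact Lie group $G$, as well as the classifying spaces
of $p$-compact groups. (The terminology is recalled in
Subsection~\ref{definitions}.) Our first result, proved as
Theorem~\ref{compact}, is the following.

\bigskip
\noindent{\bf Theorem A}. \emph{Every retract of the classifying space of a
$p$-local compact group $(S,\cF,\cL)$ is the classifying space of a
$p$-local compact group. Its fusion system is $\cF/A$, where $A$ is a
strongly closed subgroup that has a complement in $S$.}
\bigskip

The $p$-completed classifying spaces of compact Lie groups are not closed
under retracts (Subsection~\ref{lie}), so some enlargement of that class is
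necessary. For finite groups no enlargement is needed, and even the
retraction is algebraic. This is Theorem~\ref{finite} below. For
$N\trianglelefteq G$ we write $\pr_N:BG\pc\to B(G/N)\pc$ for the map induced
by the projection.

\bigskip
\noindent{\bf Theorem B}. {\it Let $G$ be a finite group and $p$ a prime.
\begin{itemize}
\item[(1)] If $r:BG\pc\to X$ has a right homotopy inverse, then there are a
normal subgroup $N$ of $G$ and a homotopy equivalence $h:B(G/N)\pc\to X$
such that $r\simeq h\circ\pr_N$.
\item[(2)] Every self-map of $BG\pc$ has an iterate that is homotopic to
$s\circ\pr_N$, for some $N\trianglelefteq G$ and some homotopy section $s$
of $\pr_N$.
\end{itemize}}
\bigskip

Thus $BG\pc$ has only finitely many retracts up to homotopy equivalence,
every factor in a product decomposition of $BG\pc$ comes from a quotient of
$G$, and no exotic fusion system occurs as a retract. If $G$ is simple, then
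at every prime $BG\pc$ has no retracts other than itself and a point, and
each of its self-maps is an equivalence or has a null-homotopic iterate.
The first of these assertions is the exact analogue of Ishiguro's theorem.
The second can be sharpened (Theorem~\ref{simple}).

\bigskip
\noindent{\bf Theorem C}. {\it Let $G$ be a finite simple group with Sylow
$p$-subgroup $S$. Then $BG\pc$ has a self-map that is neither
null-homotopic nor an equivalence if and only if one of the following
holds:
\begin{itemize}
\item[(1)] $S$ is abelian but not elementary abelian;
\item[(2)] $p=2$ and $G$ is a Suzuki group $Sz(q)$;
\item[(3)] $p=3$ and $G$ is a Ree group ${}^2G_2(q)$ or the Janko group $J_3$.
\end{itemize}}
\bigskip

The proofs begin by replacing a retraction with an idempotent endomorphism
of $S$. Its kernel $A$ is strongly closed, as kernels of maps out of
classifying spaces are known to be \cite{Not94,CFG17}. For Theorem~A we
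divide by $A$ the part of the linking system that lies over $A$, and push
the retraction down to the quotient with the Zabrodsky Lemma. For finite
groups, this descent along the normalizer of a strongly closed subgroup is
due to Flores and Foote \cite{FF11}, as is the descent along the subgroup
$\cO_A(G)$ used for Theorem~B.

The obstacle to Theorem~B is that a strongly closed subgroup need not be a
Sylow subgroup of a normal subgroup. We show that it always is one if it
has a complement in $S$. This step uses the classification of strongly
closed subgroups \cite{Foo97,FF09}. Consequently Theorems~B and~C depend on
the classification of finite simple groups, while Theorem~A does not.

Section~2 states the results that we quote. Section~3 studies self-maps and
proves a factorization lemma. Theorems~A and~B are proved in Section~4.
Section~5 contains Theorem~C and two examples that mark the limits of the
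main results.

\subsection{Definitions}
\label{definitions}

Our references for fusion systems are \cite{AKO11} in the finite case and
\cite{BLO07,BLO14} in general. A reader interested only in finite groups
may take every discrete $p$-toral group to be a finite $p$-group.

A group $P$ is \emph{discrete $p$-toral} if it has a normal subgroup
$P_0\cong(\Z/p^\infty)^n$ of $p$-power index. Its \emph{order} is the pair
$|P|=(n,|P/P_0|)$, and orders are compared lexicographically. If $P<Q$ are
discrete $p$-toral, then $|P|<|Q|$ and $P<N_Q(P)$ \cite[Section~1]{BLO07}.
In particular, injective endomorphisms of such groups are automorphisms.

Let $\cF$ be a fusion system over a discrete $p$-toral group $S$. A subgroup
$P\le S$ is \emph{fully automized} if $\Out_\cF(P)$ is finite and has
$\Out_S(P)$ as a Sylow $p$-subgroup. It is \emph{receptive} if each
$\varphi\in\Iso_\cF(Q,P)$ extends to a morphism of $\cF$ defined on
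$$
N_\varphi=\{g\in N_S(Q)\mid \varphi c_g\varphi^{-1}\in\Aut_S(P)\}.
$$
The system $\cF$ is \emph{saturated} if every subgroup is $\cF$-conjugate to
a fully automized and receptive one, and if a homomorphism defined on the
union of an increasing sequence of subgroups lies in $\cF$ whenever its
restrictions to those subgroups do. This agrees with the definition in
\cite{BLO07}, and it implies that fully normalized subgroups are fully
automized and receptive \cite[Section~1]{BLO14}.

A subgroup $A\le S$ is \emph{strongly closed} if $\varphi(P\cap A)\le A$ for
all $\varphi\in\Hom_\cF(P,S)$. The quotient $\cF/A$ is then the fusion
system over $S/A$ whose morphisms are induced by the morphisms of $\cF$
between subgroups containing $A$. A subgroup $P$ is \emph{$\cF$-centric} if
$C_S(P')\le P'$ for all $\cF$-conjugates $P'$ of $P$.

A \emph{centric linking system} for $\cF$ is a category $\cL$ whose objects
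are the $\cF$-centric subgroups, together with a functor $\pi:\cL\to\cF$
that is the inclusion on objects and monomorphisms
$\delta_P:P\to\Aut_\cL(P)$, such that:
\begin{itemize}
\item[(A)] $\delta_P(Z(P))$ acts freely on $\Mor_\cL(P,Q)$, and $\pi$
identifies the orbit set with $\Hom_\cF(P,Q)$;
\item[(B)] $\pi(\delta_P(g))=c_g$ for $g\in P$;
\item[(C)] $v\circ\delta_P(g)=\delta_Q(\pi(v)(g))\circ v$ for
$v\in\Mor_\cL(P,Q)$ and $g\in P$.
\end{itemize}
When $\cF$ is saturated, $(S,\cF,\cL)$ is a \emph{$p$-local compact group},
and its \emph{classifying space} is $|\cL|\pc$.

\subsection{Notation}

Spaces have the homotopy type of CW-complexes, and maps and homotopies are
unpointed. Completion is that of Bousfield and Kan \cite{BK72}, and
cohomology has coefficients in $\Fp$ unless others are shown. The component
of the constant maps in $\map(Z,Y)$ is $\map(Z,Y)_0$. We put
$B\cF=|\cL|\pc$ and let $\iota:BS\to B\cF$ be the map induced by
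$\delta_S$. The ring of \emph{stable elements} $H^*(\cF)$ consists of the
$x\in H^*(BS)$ such that $\varphi^*x=x|_P$ for all
$\varphi\in\Hom_\cF(P,S)$.

\section{Previous results}

We first recall the properties of $B\cF$ established by Broto, Levi and
Oliver, and by Gonzalez. They apply in particular to a finite group $G$
with Sylow $p$-subgroup $S$. In that case $\cF=\cF_S(G)$ and
$B\cF\simeq BG\pc$, and $\iota$ is induced by the inclusion
\cite[Proposition~1.1]{BLO03a}.

\begin{theorem}
\label{basic}
Let $(S,\cF,\cL)$ be a $p$-local compact group and $Q$ a discrete $p$-toral
group.
\begin{enumerate}
\item The space $B\cF$ is connected and $p$-complete.
\item Every map $BQ\to B\cF$ is homotopic to $\iota\circ B\alpha$ for some
$\alpha\in\Hom(Q,S)$. Moreover $\iota\circ B\alpha\simeq\iota\circ B\beta$
if and only if $\beta=\chi\alpha$ for some
$\chi\in\Iso_\cF(\alpha(Q),\beta(Q))$.
\item Evaluation $\map(BQ,B\cF)_0\to B\cF$ is an equivalence.
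\item The map $\iota^*$ is an isomorphism from $H^*(B\cF)$ onto $H^*(\cF)$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are \cite[Proposition~4.4 and Theorem~6.3]{BLO07}. Part (4)
is \cite[Theorem~5.8]{BLO03b} for finite $S$ and \cite[Theorem~2]{Gon16} in
general. A retract of an equivalence is an equivalence, so
\emph{{\rm(1)} and {\rm(3)} also hold for every retract of $B\cF$}. This
allows us to use retracts as targets in the Zabrodsky Lemma.

\begin{theorem}[{\cite[Proposition~3.5]{Dwy96}}]
\label{zabrodsky}
Let $F\to E\to B$ be a fibre sequence with $B$ connected, and let $Y$ be a
connected space for which $Y\to\map(F,Y)_0$ is an equivalence. Then every
map $E\to Y$ that is null-homotopic on $F$ factors through $B$ up to
homotopy.
\end{theorem}

Next we state the part of the classification of strongly closed subgroups
that we need. It is due to Foote \cite{Foo97} for $p=2$ and to Flores and
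Foote for odd $p$; see \cite[Theorems~1.1 and~1.2]{FF09}. If $A$ is a
$p$-subgroup of a finite group $G$, then $\cO_A(G)$ denotes the largest
normal subgroup $N$ of $G$ such that $A\cap N$ is a Sylow $p$-subgroup of
$N$. If $A$ is strongly closed, then so is its image $\ov A$ in
$\ov G=G/\cO_A(G)$, and $\cO_{\ov A}(\ov G)=1$.

\begin{theorem}
\label{classification}
Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $A\ne1$ be
strongly closed in $\cF_S(G)$, with $\cO_A(G)=1$. Then $A$ normalizes a
nonabelian simple subnormal subgroup $L$ of $G$ such that $A_L=A\cap L$ is
a nontrivial proper subgroup of $S_L=S\cap L$, and one of the following
holds.
\begin{itemize}
\item[(i)] $p$ is odd, $L$ is of Lie type in characteristic different from
$p$, and $S_L$ and $A_L$ are homocyclic abelian groups of the same rank.
\item[(ii)] $L\cong U_3(q)$ with $q$ a power of $p$, and $A_L=Z(S_L)$.
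\item[(iii)] Either $p=2$, $L\cong Sz(q)$ and $A_L=Z(S_L)$; or $p=3$, $L$ is
${}^2G_2(q)$ or $J_3$, and $A_L$ is $Z(S_L)$ or $[S_L,S_L]$.
\item[(iv)] $|A_L|=p$, and $L$ is $J_2$ or $G_2(q)$ with $3\nmid q$ (for
$p=3$), one of $Co_2$, $Co_3$, $HS$, $McL$ (for $p=5$), or $J_4$ (for
$p=11$).
\end{itemize}
Identify $L$ with $\Inn(L)$. In case {\rm(i)} the image of $A$ in $\Aut(L)$
is $A_L\rtimes\Lambda$, where $\Lambda$ is a possibly trivial cyclic group
of field automorphisms. In the other cases this image is $A_L$.
\end{theorem}

In cases (ii)--(iv) we have $Z(S_L)\le[S_L,S_L]$. In case (iv) the centre of
$S_L$ has order $p$, since $S_L$ is extraspecial of order $p^3$ or a
nonabelian Sylow $3$-subgroup of $SL_3(q)$ or $SU_3(q)$; thus $A_L=Z(S_L)$
there. It follows that
\begin{equation}
\label{frattini}
A_L\le\Phi(S_L)\quad\text{in cases (ii), (iii) and (iv).}
\end{equation}

\section{Self-maps and their kernels}

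Throughout this section $(S,\cF,\cL)$ is a $p$-local compact group.

\begin{lemma}
\label{endomorphism}
Let $u$ be a self-map of $B\cF$.
\begin{enumerate}
\item There is an endomorphism $\rho$ of $S$ with
$u\iota\simeq\iota\circ B\rho$.
\item For any such $\rho$ and any $\varphi\in\Hom_\cF(P,S)$, there is a
unique $\ov\varphi\in\Hom_\cF(\rho(P),\rho(S))$ with
$\ov\varphi\circ\rho|_P=\rho\circ\varphi$. In particular $\ker\rho$ is
strongly closed.
\item If $u^2\simeq u$, then $\rho$ can be chosen to be idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem~\ref{basic}(2) repeatedly. It gives (1) at once, and it
gives (2) because
$$
\iota\circ B(\rho\varphi)\simeq u\iota\circ B\varphi\simeq u\iota|_{BP}
\simeq\iota\circ B(\rho|_P).
$$
For (3), put $T=\rho(S)$. Since
$\iota\circ B\rho^2\simeq\iota\circ B\rho$, the restriction $\chi=\rho|_T$
is a morphism of $\cF$. It maps $T$ injectively into $T$, so
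$\chi\in\Aut_\cF(T)$. Now $\chi^{-1}\rho$ has image $T$ and is the identity
on $T$, and $\iota\circ B(\chi^{-1}\rho)\simeq\iota\circ B\rho$.
\end{proof}

For the next two lemmas fix an idempotent endomorphism $\rho$ satisfying
Lemma~\ref{endomorphism}(2). Put
$$
A=\ker\rho,\qquad T=\rho(S),\qquad\text{so that}\quad S=A\rtimes T,
$$
and let $\cE$ be the full subcategory of $\cF$ on the subgroups of $T$. It
is a fusion system over $T$. We record two consequences of the definitions.
First,
\begin{equation}
\label{project}
\rho\varphi=\ov\varphi\in\Hom_\cE(P,T)\quad
\text{if }P\le T\text{ and }\varphi\in\Hom_\cF(P,S).
\end{equation}
Second, a morphism of $\cF$ defined on $A$ maps it injectively into itself,
hence onto itself. So
\begin{equation}
\label{image}
\psi(PA)=\ov\psi(\rho(P))A\quad
\text{if }P\le S\text{ and }\psi\in\Hom_\cF(PA,S).
\end{equation}

\begin{lemma}
\label{saturated}
The fusion system $\cE$ is saturated.
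\end{lemma}

\begin{proof}
The condition on increasing unions is inherited from $\cF$. Given $P\le T$,
choose $\varphi\in\Iso_\cF(P,P')$ with $P'$ fully automized and receptive in
$\cF$, and put $P_1=\rho(P')$. By \eqref{project}, $P_1$ is
$\cE$-conjugate to $P$, and $\sigma=\rho|_{P'}=\ov\varphi\varphi^{-1}$ lies
in $\Iso_\cF(P',P_1)$. For $g\in N_S(P')$ we have
$\sigma c_g\sigma^{-1}=c_{\rho(g)}$. Hence the $p$-group $\Out_T(P_1)$
contains the Sylow $p$-subgroup $\sigma\Out_S(P')\sigma^{-1}$ of
$\Out_\cF(P_1)=\Out_\cE(P_1)$. Thus $P_1$ is fully automized in $\cE$, and
$\Aut_T(P_1)=\sigma\Aut_S(P')\sigma^{-1}$.

Let $\psi\in\Iso_\cE(Q,P_1)$, and form $N_\psi$ in $T$. By the last
equality, $N_\psi$ lies in the group $N_{\sigma^{-1}\psi}$ formed in $S$. So
$\sigma^{-1}\psi$ extends to some $\theta\in\Hom_\cF(N_\psi,S)$. By
\eqref{project}, $\rho\theta$ is a morphism of $\cE$, and it extends $\psi$.
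Therefore $P_1$ is receptive in $\cE$.
\end{proof}

For finite $S$ the next lemma is a case of a known property of quotient
systems, which goes back to Puig (see \cite[Section~II.5]{AKO11}). We adapt
the usual Frattini argument to discrete $p$-toral groups.

\begin{lemma}
\label{lifting}
For $P,Q\le T$, the map $\Hom_\cF(PA,QA)\to\Hom_\cE(P,Q)$ given by
$\psi\mapsto\ov\psi$ is surjective. In other words, $\rho$ identifies
$\cF/A$ with $\cE$.
\end{lemma}

\begin{proof}
For any $P\le S$, call $\varphi\in\Hom_\cF(P,S)$ \emph{liftable} if
$\ov\varphi=\ov\psi$ for some $\psi\in\Hom_\cF(PA,S)$. By \eqref{image}, it
suffices to prove that all morphisms of $\cF$ are liftable. Restrictions of
liftable morphisms are liftable, and so are their composites, again by
\eqref{image}.

Let $\cR$ be the set of fully normalized, $\cF$-centric, $\cF$-radical
subgroups. By Alperin's fusion theorem, every morphism of $\cF$ is a
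composite of restrictions of $\cF$-automorphisms of members of $\cR$, and
these subgroups fall into finitely many conjugacy classes
\cite[Theorem~3.6 and Corollary~3.5]{BLO07}. So $|R\cap A|$ takes finitely
many values on $\cR$. We show by downward induction on this value that each
$\alpha\in\Aut_\cF(R)$ with $R\in\cR$ is liftable.

This is clear if $A\le R$. Otherwise $R<RA$, so the group
$R^+=N_{RA}(R)=RN_A(R)$ properly contains $R$, and $R^+\cap A>R\cap A$. Put
$$
K=\{\kappa\in\Aut_\cF(R)\mid\ov\kappa=\id\},\qquad
U=K\Inn(R)\cap\Aut_S(R).
$$
Then $K$ is normal in $\Aut_\cF(R)$ and contains $\Aut_A(R)$, and
$U/\Inn(R)$ is a Sylow $p$-subgroup of $K\Inn(R)/\Inn(R)$. The Frattini
argument in the finite group $\Out_\cF(R)$ gives $\alpha=\kappa\beta$, where
$\kappa\in K$ and $\beta$ normalizes $U$. As $\Aut_{R^+}(R)\le U$, we have
$R^+\le N_\beta$, so $\beta$ extends to $\beta^+\in\Hom_\cF(R^+,S)$.

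Decompose $\beta^+$ by the fusion theorem. Each $R_i\in\cR$ that occurs
contains an $\cF$-conjugate of $R^+$. Since $A$ is strongly closed,
$|R_i\cap A|\ge|R^+\cap A|>|R\cap A|$. By induction $\beta^+$ is liftable.
Hence so is $\beta$, and so is $\alpha$ because $\ov\alpha=\ov\beta$.
\end{proof}

We now compute the cohomology of a retract.

\begin{proposition}
\label{cohomology}
Let $s:X\to B\cF$ and $r:B\cF\to X$ satisfy $rs\simeq\id$. Choose an
idempotent $\rho$ for $u=sr$ as in Lemma~\ref{endomorphism}, define $A$, $T$
and $\cE$ as above, and put $f=r\iota|_{BT}$. Then
$r\iota\simeq f\circ B\rho$, so that $r\iota$ is null-homotopic on $BA$.
Moreover $f^*$ is an isomorphism from $H^*(X)$ onto $H^*(\cE)$.
\end{proposition}

\begin{proof}
Regarding $\rho$ as a homomorphism onto $T$, we have
$$
r\iota\simeq ru\iota\simeq f\circ B\rho
\qquad\text{and}\qquad
sf=u\iota|_{BT}\simeq\iota|_{BT}.
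$$
Since $r^*$ and $\iota^*$ are injective, the first relation shows that
$f^*$ is injective. Its image lies in $H^*(\cE)$ because $f$ factors
through $\iota$.

Conversely, let $y\in H^*(\cE)$. For $\varphi\in\Hom_\cF(P,S)$ we have
$$
\varphi^*\rho^*y=(\rho|_P)^*\,\ov\varphi^{\,*}y=(\rho^*y)|_P.
$$
So $\rho^*y$ is stable, and $\rho^*y=\iota^*z$ for some $z\in H^*(B\cF)$.
The second relation gives $f^*(s^*z)=(\rho^*y)|_T=y$.
\end{proof}

The last lemma of this section concerns finite groups. It is a form of
Dwyer's results \cite[Theorems~1.2 and~1.4]{Dwy96}, combined with the
Zabrodsky Lemma as in \cite{FF11}. We include a proof because our targets
need not be simply connected.

\begin{lemma}
\label{factor}
Let $G$ be a finite group with Sylow $p$-subgroup $S$, let
$N\trianglelefteq G$, and let $Y$ be a retract of the classifying space of a
$p$-local compact group. If $g:BG\pc\to Y$ is null-homotopic on
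$B(S\cap N)$, then $g$ factors through $\pr_N$ up to homotopy.
\end{lemma}

\begin{proof}
Let $\cO$ be the category of orbits $N/P$, where $P$ runs over all
$p$-subgroups of $N$. The functor $N/P\mapsto H^j(BP)$ has limit $H^j(BN)$,
and its higher limits vanish \cite[Section~5]{JM92}. Hence
$\operatorname{hocolim}_{\cO}EN/P\to BN$ is a mod $p$ equivalence, and the
case $j=0$ shows that $|\cO|$ is $\Fp$-acyclic.

Let $\map(BN,Y)'$ be the space of maps that are null-homotopic on
$B(S\cap N)$, and therefore on $BP$ for every $p$-subgroup $P$ of $N$. Since
$Y$ satisfies Theorem~\ref{basic}(1) and (3),
$$
\map(BN,Y)'\simeq\operatorname*{holim}_{\cO^{\mathrm{op}}}\map(EN/P,Y)_0
\simeq\map(|\cO|,Y)\simeq Y,
$$
compatibly with the inclusions of the constant maps. Thus $\map(BN,Y)'$ is
connected, so $g$ is null-homotopic on $BN$, and $Y\to\map(BN,Y)_0$ is an
equivalence. Now apply Theorem~\ref{zabrodsky} to $BN\to BG\to B(G/N)$ and
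complete at $p$.
\end{proof}

\section{Describing the retracts}

Proposition~\ref{cohomology} says that a retract has the cohomology of a
classifying space for $\cE$. To prove Theorem~A we need a map that induces
this isomorphism. We obtain it by constructing a linking system for $\cE$
as a subquotient of $\cL$. The construction is modelled on the quotients of
transporter systems of Oliver and Ventura \cite{OV07}.

Keep $\rho$, $A$, $T$ and $\cE$ as in Section~3, and write
$\wt P=PA=\rho^{-1}(P)$ for $P\le T$. Suppose that $P$ is $\cE$-centric. By
\eqref{image}, each $\cF$-conjugate of $\wt P$ has the form $\wt Q$ with $Q$
an $\cE$-conjugate of $P$, and $C_S(\wt Q)\le\rho^{-1}(C_T(Q))\le\wt Q$. So
$\wt P$ is $\cF$-centric. Let $\cL_A$ be the full subcategory of $\cL$ on
these subgroups $\wt P$. One of its objects is $\wt T=S$.

\begin{proposition}
\label{linking}
There are a category $\cM$, a centric linking system $\cL_0$ for $\cE$, and
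functors $\cL_A\xrightarrow{\tau}\cM\to\cL_0$ with the following properties.
\begin{enumerate}
\item The composite sends $\delta_S(g)$ to $\delta_T(\rho(g))$ for all
$g\in S$.
\item $|\cM|\to|\cL_0|$ is a mod $p$ equivalence.
\item $|\cM|$ is connected, and the homotopy fibre of $|\tau|$ is $BA$,
mapped to $|\cL_A|$ by $\delta_S|_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two remarks on a morphism $v:\wt P\to\wt Q$ of $\cL_A$. First,
$\Aut_\cL(\wt P)$ acts freely on such morphisms. Indeed, if $va=v$, then
$\pi(a)=\id$ because $\pi(v)$ is injective, and so $a=1$ by axiom (A).
Second, $\pi(v)(A)=A$, so axiom (C) gives
$v\,\delta_{\wt P}(A)=\delta_{\wt Q}(A)\,v$.

By the second remark there is a category $\cM$ whose objects are the
$\cE$-centric subgroups of $T$, with
$$
\Mor_\cM(P,Q)=\Mor_\cL(\wt P,\wt Q)/\delta_{\wt P}(A).
$$
Let $\tau$ be the projection. The rule $v\mapsto\ov{\pi(v)}$ defines a
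functor $\ov\pi:\cM\to\cE$, which is surjective on morphism sets by
Lemma~\ref{lifting}. The maps $\delta_{\wt P}$ induce monomorphisms
$\delta_P:P\cong\wt P/A\to\Aut_\cM(P)$, and axioms (B) and (C) hold for
$\ov\pi$ and the $\delta_P$.

Let $E(P)$ be the kernel of $\Aut_\cM(P)\to\Aut_\cE(P)$. It acts freely on
$\Mor_\cM(P,Q)$ by the first remark, and we claim that its orbits are the
fibres of $\ov\pi$. Suppose that $v,v':\wt P\to\wt Q$ induce the same
morphism of $\cE$. By \eqref{image}, $\pi(v)$ and $\pi(v')$ have the same
image, so they differ by an element of $\Aut_\cF(\wt P)$. By axiom (A),
$v'=va$ for some $a\in\Aut_\cL(\wt P)$. Since $\ov{\pi(v)}$ is injective,
$\tau(a)\in E(P)$, as claimed.

Next we determine $E(P)$. By axiom (C) it centralizes $\delta_P(P)$, and it
meets this group in $\delta_P(Z(P))$. Since
$\Aut_\cM(P)/\delta_P(P)\cong\Out_\cF(\wt P)$, the quotient
$E(P)/\delta_P(Z(P))$ embeds in the kernel of
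$$
\Out_\cF(\wt P)\longrightarrow\Out_\cE(P).
$$
This kernel has order prime to $p$. To see this we may replace $\wt P$ by an
$\cF$-conjugate and assume that it is fully automized. Then the Sylow
$p$-subgroup $\Out_S(\wt P)\cong N_S(\wt P)/\wt P\cong N_T(P)/P$ maps
injectively to $\Out_\cE(P)$, because $C_T(P)\le P$. Thus $E(P)$ is a
central extension of a finite $p'$-group by the abelian $p$-torsion group
$Z(P)$. Such an extension splits, so
$$
E(P)=\delta_P(Z(P))\times E'(P),
$$
where the finite group $E'(P)$ consists of the elements of $E(P)$ of order
prime to $p$.

For $w\in\Mor_\cM(P,Q)$ and $e\in E(Q)$ there is a unique $e_w\in E(P)$ with
$ew=we_w$. The map $e\mapsto e_w$ is a homomorphism, so it carries $E'(Q)$
into $E'(P)$. Therefore composition passes to the sets
$$
\Mor_{\cL_0}(P,Q)=\Mor_\cM(P,Q)/E'(P).
$$
The resulting category $\cL_0$ inherits axioms (B) and (C), and it satisfies
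(A) by the description of $E(P)$. So it is a centric linking system for
$\cE$, and (1) holds by construction. A functor that is bijective on
objects, and divides each morphism set by the free action of a finite
$p'$-group of automorphisms of the source, induces a mod $p$ equivalence of
nerves \cite[Lemma~1.3]{BLO03a}. This gives (2).

For (3), $|\cM|$ is connected because every object maps to $T$. Consider the
undercategory $P{\downarrow}\tau$. Its object $(\wt P,\id)$ has endomorphism
monoid $\delta_{\wt P}(A)$. The morphisms from this object to any other
object $(\wt Q,w)$ are the lifts of $w$ to $\cL_A$, and they form a single
free $A$-orbit. By Quillen's Theorem~A \cite{Qui73}, the inclusion
$BA\to|P{\downarrow}\tau|$ is an equivalence. Let $w:P'\to P$ be a morphism
of $\cM$ with lift $v$. By axiom (C), $v$ is a natural transformation which
identifies $w^*:|P{\downarrow}\tau|\to|P'{\downarrow}\tau|$, up to homotopy,
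with the self-map of $BA$ induced by the automorphism $(\pi(v)|_A)^{-1}$.
So $w^*$ is an equivalence, and Quillen's Theorem~B, applied at the object
$T$, gives (3).
\end{proof}

\begin{theorem}
\label{compact}
Let $(S,\cF,\cL)$ be a $p$-local compact group and $X$ a retract of
$|\cL|\pc$. Then $S=A\rtimes T$ with $A$ strongly closed, and there is a
$p$-local compact group $(T,\cE,\cL_0)$ with $\cE\cong\cF/A$ and
$X\simeq|\cL_0|\pc$.
\end{theorem}

\begin{proof}
Use the notation of Proposition~\ref{cohomology}. By Lemmas~\ref{saturated}
and~\ref{lifting} and Proposition~\ref{linking}, $(T,\cE,\cL_0)$ is a
$p$-local compact group with $\cE\cong\cF/A$. Let
$\iota_0:BT\to|\cL_0|\pc$ be its canonical map.

The composite $|\cL_A|\to|\cL|\pc\xrightarrow{r}X$ restricts to
$r\iota|_{BA}$ on the homotopy fibre of $|\tau|$, and this restriction is
null-homotopic. Also $X\to\map(BA,X)_0$ is an equivalence. By
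Theorem~\ref{zabrodsky} the composite factors through $|\cM|$. As $X$ is
$p$-complete and $|\cM|\pc\simeq|\cL_0|\pc$, we obtain a map
$$
h:|\cL_0|\pc\longrightarrow X.
$$
Proposition~\ref{linking}(1) gives $h\iota_0\circ B\rho\simeq r\iota$, and
restricting to $BT$ gives $h\iota_0\simeq f$. Both $\iota_0^*$ and $f^*$ are
isomorphisms onto $H^*(\cE)$, so $h$ is a mod $p$ equivalence. Its source
and target are $p$-complete, so it is a homotopy equivalence.
\end{proof}

We turn to finite groups. The next proposition shows that the exceptional
configurations of Theorem~\ref{classification} cannot arise from a
retraction.

\begin{proposition}
\label{complement}
Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $A$ be
strongly closed in $\cF_S(G)$. If $A$ has a complement in $S$, then
$A=S\cap N$ for some normal subgroup $N$ of $G$.
\end{proposition}

\begin{proof}
Let $T$ be a complement and put $N=\cO_A(G)$, so that $S\cap N=A\cap N$. We
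must show that $A\le N$. Since $S\cap N\le A$, the images of $A$ and $T$ in
$G/N$ are complementary in the image of $S$. So we may assume that $N=1$
and $A\ne1$, and look for a contradiction.

Take $L$ as in Theorem~\ref{classification}. Put $R=S_LA$ and
$T_0=T\cap R$. Then $R=T_0A$ and $T_0\cong R/A\cong S_L/A_L$. Let
$c:R\to\Aut(L)$ be the conjugation action, and identify $L$ with $\Inn(L)$.

In cases (ii)--(iv) we have $c(A)=A_L$, so $S_L=c(R)=c(T_0)A_L$. By
\eqref{frattini}, $c(T_0)=S_L$. This is impossible, since $|T_0|<|S_L|$.

In case (i), regard $S_L$ as a free $\Z/p^e$-module. Then $A_L=p^kS_L$ with
$0<k<e$, and $T_0$ has exponent $p^k$. Choose $x\in S_L$ of order $p^e$, and
let $t$ be the element of $T_0$ in $xA$. Since $c(A)=A_L\Lambda$, we can
write $c(t)=y\lambda$, where $\lambda\in\Lambda$ and $y\in S_L$ is congruent
to $x$ modulo $A_L$. In particular $y$ has order $p^e$.

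As $A$ is normal in $S$ and normalizes $L$, we have
$[S_L,A]\le A_L\le pS_L$. Hence $\lambda$ acts on $S_L$ by a matrix
congruent to the identity modulo $p$. For any such matrix $\mu=1+p\theta$,
$$
1+\mu+\dots+\mu^{p-1}=p+p\tbinom p2\theta+p^2\theta'
$$
for some matrix $\theta'$. Since $p$ is odd, this is $p$ times an invertible
matrix. Apply this to $\mu=\lambda^{p^i}$ for $0\le i<k$ and multiply. We
find that $1+\lambda+\dots+\lambda^{p^k-1}$ acts on $S_L$ as $p^k\nu$, with
$\nu$ invertible. Therefore
$$
1=c(t)^{p^k}=z\,\lambda^{p^k}\quad\text{in }\Aut(L),
$$
where $z=p^k\nu(y)\in S_L$ has order $p^{e-k}>1$. This contradicts
$\Lambda\cap\Inn(L)=1$.
\end{proof}

\begin{theorem}
\label{finite}
Let $G$ be a finite group.
\begin{enumerate}
\item If $r:BG\pc\to X$ has a right homotopy inverse, then
$r\simeq h\circ\pr_N$ for some $N\trianglelefteq G$ and some equivalence
$h:B(G/N)\pc\to X$.
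\item If $u$ is a self-map of $BG\pc$, then $u^k\simeq s\circ\pr_N$ for some
$k\ge1$, some $N\trianglelefteq G$ and some homotopy section $s$ of $\pr_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $G$ and $\cF=\cF_S(G)$.

(1) Use the notation of Proposition~\ref{cohomology}. By
Proposition~\ref{complement}, $A=S\cap N$ for some $N\trianglelefteq G$. By
Lemma~\ref{factor}, $r\simeq h\circ\pr_N$ for some $h:B(G/N)\pc\to X$.

The projection maps $T$ isomorphically onto a Sylow $p$-subgroup of $G/N$.
So $j=\pr_N\circ\,\iota|_{BT}$ is injective in cohomology, and the image of
$j^*$ lies in $H^*(\cE)$ because $j$ factors through $\iota$. On the other
hand $j^*h^*=f^*$ is an isomorphism onto $H^*(\cE)$. Hence $h^*$ is
bijective, and $h$ is an equivalence because both spaces are $p$-complete.

(2) Choose $\rho_1$ with $u\iota\simeq\iota\circ B\rho_1$. As $S$ is finite,
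some power $\rho=\rho_1^n$ with $n\ge1$ is idempotent, and
$u^n\iota\simeq\iota\circ B\rho$. The kernel of $\rho$ is strongly closed by
Lemma~\ref{endomorphism}, and has the complement $T=\rho(S)$. So it equals
$S\cap N$ for some $N\trianglelefteq G$. By Lemma~\ref{factor},
$u^n\simeq v\circ\pr_N$ for some $v:B(G/N)\pc\to BG\pc$.

Put $w=\pr_N\circ\,v$, and define $j$ as in (1). Then
$wj\simeq\pr_N\circ\,u^n\iota|_{BT}\simeq j$. So $w$ induces the identity in
cohomology, and it is an equivalence. The group of homotopy classes of
self-equivalences of $B(G/N)\pc$ is finite \cite[Theorem~B]{BLO03a}, so
$w^m\simeq\id$ for some $m\ge1$. Then $s=vw^{m-1}$ is a homotopy section of
$\pr_N$, and $u^{nm}\simeq s\circ\pr_N$.
\end{proof}

\section{Examples}

We first apply the preceding results to simple groups. Then we show that
quotients cannot be replaced by subgroups in Theorem~B, and that finite
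groups cannot be replaced by compact Lie groups.

\subsection{Simple groups}

If $G$ is simple, Theorem~\ref{finite} leaves only the possibilities $N=1$
and $N=G$. So every self-map of $BG\pc$ is an equivalence or has a
null-homotopic iterate. It remains to decide when a map of the second kind
can be essential.

\begin{theorem}
\label{simple}
Let $G$ be a finite simple group with Sylow $p$-subgroup $S$. Then $BG\pc$
has a self-map that is neither null-homotopic nor an equivalence if and only
if $S$ is abelian but not elementary abelian, or $(p,G)$ is one of
$(2,Sz(q))$, $(3,{}^2G_2(q))$ and $(3,J_3)$.
\end{theorem}

\begin{proof}
Let $u$ be such a map, choose $\rho$ with $u\iota\simeq\iota\circ B\rho$,
and put $A=\ker\rho$. If $A=S$, then $u$ is null-homotopic by
Lemma~\ref{factor} with $N=G$. If $A=1$, then a power of $\rho$ is the
identity, so an iterate of $u$ induces the identity in cohomology and $u$ is
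an equivalence. Hence $1<A<S$, and Theorem~\ref{classification} applies with
$L=G$. Cases (i) and (iii) give groups in the statement.

Suppose that $G$ is as in case (ii) or (iv). Then $A=Z(S)$ is the only
nontrivial proper strongly closed subgroup of $S$, and $|S|\ge|A|^3$. The
subgroup $\ker\rho^2$ is strongly closed and contains $A$. If it equals $A$,
then $\rho(S)\cap A=1$, so $\rho(S)$ is a complement to $A$, contrary to
\eqref{frattini}. If it equals $S$, then $\rho(S)\le A$ and $|S|\le|A|^2$,
which is again impossible. This proves one implication.

Conversely, let $G$ be one of the listed groups and put $H=N_G(S)$. Then $H$
controls $p$-fusion. This is Burnside's theorem when $S$ is abelian. For the
Suzuki and Ree groups it holds because distinct Sylow $p$-subgroups
intersect trivially, and for $J_3$ see \cite{OR21}. Hence
$BH\pc\simeq BG\pc$. By Theorem~\ref{basic}(2), it is enough to find an
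endomorphism of $H$ whose restriction to $S$ is neither trivial nor
injective. Write $H=S\rtimes C$.

If $S$ is abelian and not elementary abelian, take $(x,c)\mapsto(x^p,c)$.

In the other cases, put $q=9$ if $G=J_3$. Then $Z(S)$ and $S/\Phi(S)$ are
elementary abelian of order $q$, and $C$ is cyclic of order $q-1$ and acts
faithfully on $Z(S)$ \cite{Suz62,War66,Atlas}. By coprime action, $C$ is
also faithful on $S/\Phi(S)$. An automorphism of order $q-1$ of an
elementary abelian group of order $q$ generates a ring of endomorphisms with
at most $q$ elements and at least $q-1$ units, that is, a field of order
$q$. So $H/\Phi(S)$ and $Z(S)C$ are both isomorphic to
$\mathbb{F}_q\rtimes\mathbb{F}_q^\times$. The composite
$$
H\longrightarrow H/\Phi(S)\cong Z(S)C\le H
$$
is the required endomorphism.
\end{proof}

For instance, $BPSL_2(19)^\wedge_3$ and $BSz(8)^\wedge_2$ have essential
self-maps whose squares are null-homotopic. In contrast, every essential
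self-map of $(BJ_2)^\wedge_3$ is an equivalence, although the Sylow
$3$-subgroup of $J_2$ has a nontrivial proper strongly closed subgroup.

\subsection{A retract that comes from no subgroup}

A retract of a group is both a quotient and a subgroup. Only the first of
these properties survives completion.

\begin{proposition}
There is a finite group $G$ such that $BGL_3(2)^\wedge_2$ is a retract of
$BG^\wedge_2$, but is not homotopy equivalent to $BH^\wedge_2$ for any
subgroup $H$ of $G$.
\end{proposition}

\begin{proof}
Let $K_1=GL_3(2)$ and $K_2=A_6$. Each has a dihedral Sylow $2$-subgroup $D$
of order $8$. In each, the only subgroups strictly between $D$ and $K_i$ are
the normalizers of the two four-subgroups of $D$, both isomorphic to
$\Sigma_4$. An automorphism of $D$ that preserves each four-subgroup is
inner, so the two amalgams are isomorphic. We thus have surjections
$$
\theta_i:W=\Sigma_4*_D\Sigma_4\longrightarrow K_i\qquad(i=1,2)
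$$
that are injective on both factors. Their kernels are free, and
$F=\ker\theta_1\cap\ker\theta_2$ is free of finite rank. Let $F^2$ be the
subgroup generated by the squares in $F$, and put $G=W/F^2$ and $V=F/F^2$.
Then $G$ is finite, and $\theta_1$ and $\theta_2$ factor through it.

The space $BW$ is the Borel construction for the action of $K_1$ on its Tits
building, which is a connected graph. The first mod $2$ homology of this
graph is the Steinberg module, which is projective and has no coinvariants.
So $BW\to BK_1$ is a mod $2$ equivalence. It factors through $BG$, and hence
$(BK_1)^\wedge_2$ is a retract of $BG^\wedge_2$.

We claim that every involution $x\in G$ with $\theta_1(x)=1$ or
$\theta_2(x)=1$ lies in $V$. If not, the preimage $F_1$ of
$V\langle x\rangle$ in $W$ is free and contains $F$ with index $2$. The
projection $F_1\to F_1/F\cong\Z/2$ therefore lifts to a homomorphism
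$F_1\to\Z/4$. This lift kills $F^2$ and sends $x$ to an element of order
$4$, which is absurd.

Now suppose that $H\le G$ and $BH^\wedge_2\simeq(BK_1)^\wedge_2$. By
Theorem~\ref{basic}(2), $H$ and $K_1$ have isomorphic $2$-fusion systems. So
$H$ has dihedral Sylow $2$-subgroups of order $8$ and a single class of
involutions. These involutions do not all commute, so the normal elementary
abelian subgroup $H\cap V$ is trivial. By the claim, each $\theta_i|_H$ has
kernel of odd order. Then $\theta_i(H)$ contains a Sylow $2$-subgroup of
$K_i$ and has a single class of involutions, so it is all of $K_i$. Thus
$H/O_{2'}(H)$ is isomorphic to both $K_1$ and $K_2$, a contradiction.
\end{proof}

\subsection{Disconnected Lie groups}
\label{lie}

Let $p\ge5$, and let the cyclic group $C$ of order $p-1$ permute the
coordinates of $(S^1)^{p-1}$ regularly. The inclusion
$$
(\Z/p^\infty)^{p-1}\rtimes C\longrightarrow G=(S^1)^{p-1}\rtimes C
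$$
induces a mod $p$ equivalence of classifying spaces. The regular
representation of $C$ over $\Z_p$ is a direct sum of representations of rank
one, and one of them is faithful. So the group on the left retracts onto
$\Z/p^\infty\rtimes C$, with $C$ acting faithfully. Hence
$X=B(\Z/p^\infty\rtimes C)\pc$, which is Sullivan's delooping of
$(S^{2p-3})\pc$, is a retract of $BG\pc$.

The ring $H^*(X;\Z_p)\otimes\Q$ is polynomial on one generator of degree
$2p-2>4$. For a compact Lie group $H$, the ring $H^*(BH;\Z_p)\otimes\Q$ is
concentrated in degree zero if $H$ is finite. Otherwise it is nonzero in
degree $4$, because the Lie algebra of $H$ has an invariant inner product.
So $X$ is not the $p$-completed classifying space of any compact Lie group.

\medskip

We close with two questions that are not settled here. Theorem~B shows that
every retraction is a map $\pr_N$, but it does not say for which $N$ this
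map has a homotopy section. By Lemma~\ref{endomorphism} it is necessary that
$\cF_S(G)\to\cF_{SN/N}(G/N)$ split as a morphism of fusion systems, and we
have not decided whether this is sufficient. It would also be interesting to
prove Theorem~B without the classification of finite simple groups.

\end{document}
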